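\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\codim}{codim}

\title{Deterministic Computation of Polynomial Greatest Common Divisors Requires Superlinearly Many Multiplications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Strassen proved in 1983 that the full sequence of Euclidean quotients of two polynomials of degree $n$ costs $\Theta(n\log n)$ nonscalar operations. His method leaves open whether the greatest common divisor itself needs more than $O(n)$. We prove that it does. Every deterministic computation tree over $\C$ that finds even the degree of the greatest common divisor uses $\Omega(n\log\log^*n)$ multiplications and divisions, when linear operations and equality tests are free. The same bound holds for counting distinct roots and for the rank of a Hankel matrix. Over the reals our method gives tight bounds for several related problems. Deciding whether a polynomial has a real root, whether all its roots are real, or whether it is Hurwitz stable takes $\Theta(n\log n)$ nonscalar operations. These last bounds hold even for randomized trees with two-sided error.
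\end{abstract}

\section{Introduction}

Given two polynomials of degree $n$, one can find their greatest common divisor by running Euclid's algorithm. The Knuth--Sch\"onhage algorithm produces all the quotients and the last remainder with $O(n\log n)$ nonscalar operations, and Strassen showed that this output cannot be produced faster \cite{Str}. His proof bounds the cost from below by the logarithm of the degree of the input--output relation. If we ask only for the greatest common divisor, this degree is too small. The identities $P=HP_1$, $Q=HQ_1$, and $AP_1+BQ_1=1$ certify that $H=\gcd(P,Q)$, and they amount to $O(n)$ quadratic equations. The relation therefore has degree $2^{O(n)}$.

For example, take $g=(x-\alpha_1)(x-\alpha_2)$ and $f=t_1(x-\alpha_2)+t_2(x-\alpha_1)$ with $\alpha_1\ne\alpha_2$. Then $\alpha_i$ is a common root of $g$ and $g+f$ exactly when $t_i=0$. An algorithm that knew the roots of $g$ could test $t_1$ and $t_2$ separately. But it sees only coefficients, and these do not change when the pairs $(\alpha_1,t_1)$ and $(\alpha_2,t_2)$ are exchanged. It can test the leading coefficient of $f$ or the resultant,
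\[
t_1+t_2,\qquad f(\alpha_1)f(\alpha_2)=-(\alpha_1-\alpha_2)^2\,t_1t_2 ,
\]
but it cannot compute $t_1$ alone. In degree $n$ the task is to count the nonzero coordinates of a vector $t\in\C^n$ using only such symmetric tests.

Can symmetric tests do this at linear cost? Consider the test $t_1+t_2$. It vanishes at the origin but on neither coordinate axis. Dividing by it gives a function with two expansions,
\[
\frac{t_1}{t_1+t_2}=1-\frac{t_2}{t_1}+\cdots\quad(|t_2|<|t_1|),\qquad
\frac{t_1}{t_1+t_2}=\frac{t_1}{t_2}-\cdots\quad(|t_1|<|t_2|).
\]
Their constant terms are $1$ and $0$. Each constant term is an integral over a torus, so the two tori are independent in the homology of the set $t_1t_2(t_1+t_2)\ne0$. More generally, suppose that the tests on one path stop vanishing at $K$ evenly spaced sizes of the support of $t$. Symmetry then produces $K^{\Omega(n)}$ independent classes. A path with $s$ multiplications has room for only $2^{O(n+s)}$ of them, so $s=\Omega(n\log K)$ for large $K$.

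We must therefore force the tree to examine many support sizes on a single path. We start at $t=0$ and enlarge the support slowly. The difficulty is that the tree may use binary search. If a test vanishes on all vectors with fewer than $n/2$ nonzero coordinates, the answer ``nonzero'' would skip half of the sizes. We answer ``zero'' instead, and later pass the size $n/2$ inside the hypersurface defined by that test. This is possible as long as the accumulated equations have small codimension.

A polynomial that vanishes on all sparse vectors has high order at the origin. B\'ezout's inequality then limits the codimension that such polynomials can cut out at a given cost. Once we have entered a subvariety, however, later tests need vanish only on its sparse points. An interpolation argument still bounds the codimension, with a loss of a few exponentials each time it is applied. We can apply it $K=\Theta(\log^*n)$ times, which gives the stated bound. For the real problems this difficulty does not arise. Changing the signs of two coordinates already forces the required tests, and we obtain $\Omega(n\log n)$.

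\section{Model and notation}

\paragraph{Computation trees.} We use finite computation trees over $\C$ or $\R$ with the nonscalar cost measure \cite{Str,BCS}. A tree may contain arbitrary constants. Forming a linear combination of available values with constant coefficients is free. Multiplying or dividing two available values costs one step, and no input may cause a division by zero. A complex tree branches on whether a value is zero. A real tree branches on its sign. Tests are free, and each leaf carries an answer. The cost $s$ is the largest number of charged steps on any input. Lower bounds for this cost also apply to the total number of arithmetic operations. A randomized tree is a probability distribution on finitely many trees that answers each input correctly with probability at least $2/3$. Its cost is the largest cost of these trees. Polynomials are given by their coefficients. Logarithms have base $2$, and $\log^*n$ is the number of logarithms needed to bring $n$ to at most $1$.

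\paragraph{Symmetric families.} A symmetric family is an input vector $I(\alpha,t)$ whose entries lie in $\Q[\alpha_1,\dots,\alpha_n,t_1,\dots,t_n]$, have degree at most one in $t$, and are unchanged by permutations of the pairs $(\alpha_i,t_i)$. Our examples are built from the coefficients of $g$ and $f$ and the numbers $h_k$, where
\begin{equation}\label{eq:family}
g=\prod_{i=1}^n(x-\alpha_i),\qquad g_i=\frac{g}{x-\alpha_i},\qquad
f=\sum_{i=1}^nt_ig_i,\qquad h_k=\sum_{i=1}^nt_i\alpha_i^k .
\end{equation}

\paragraph{Supports and faces.} Write $\supp t=\{i:t_i\ne0\}$ and $\C^S=\{t:\supp t\subseteq S\}$. A variety means an irreducible Zariski closed subset of $\C^n$. The support of a variety $V$ is the set of $i$ for which $t_i$ does not vanish identically on $V$. Its size is the level $\ell(V)$, and $\ell(V)\ge\dim V$. A face of a variety $W$ is an irreducible component of some $W\cap\C^S$. There are finitely many faces, and each face $p$ is a component of $W\cap\C^{\supp p}$. A function vanishes on $V$ if it does so identically. It is regular along $V$ if it is regular at some point of $V$. We use repeatedly that the codimension of an intersection in $\C^n$, at a common point, is at most the sum of the codimensions there.

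\section{Main results}

\begin{theorem}[Main theorem]\label{thm:main}
Let $I(\alpha,t)$ be a symmetric family and consider a deterministic complex tree of cost $s$. Suppose that for every $\alpha$ with distinct entries, the leaf reached by $I(\alpha,t)$ determines $|\supp t|$ for all $t$ in some Zariski neighborhood of $0$. Then $s=\Omega(n\log\log^*n)$. The implied constant does not depend on the family.
\end{theorem}

\begin{corollary}\label{cor:gcd}
Over an algebraically closed field of characteristic zero, deterministic trees for each of the following tasks have cost $\Omega(n\log\log^*n)$.
\begin{enumerate}
\item[(i)] Finding the degree of the greatest common divisor of two monic polynomials of degree $n$, and hence finding the divisor itself.
\item[(ii)] Counting the distinct roots of a monic polynomial of degree $2n$.
\item[(iii)] Finding the rank of an $n\times n$ Hankel matrix.
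\end{enumerate}
\end{corollary}

\begin{theorem}\label{thm:real}
Over $\R$, the optimal cost of each of the following tasks is $\Theta(n\log n)$, for deterministic trees and also for randomized trees.
\begin{enumerate}
\item[(i)] Deciding whether a monic polynomial of degree $2n$ has no real root.
\item[(ii)] Deciding whether all its roots are real.
\item[(iii)] Deciding whether all its roots have negative real part.
\item[(iv)] Deciding whether an $n\times n$ Hankel matrix is positive definite.
\end{enumerate}
\end{theorem}

\section{Proof of the main theorem}

Let $k_0$ be the field generated by the finitely many constants of the tree. Fix $\alpha_1,\dots,\alpha_n$ algebraically independent over $k_0$, and regard $t\in\C^n$ as the input. We first bound the cohomology and the multiplicities that one path can create. We then show how to exhibit many cohomology classes, and how to keep the codimension of the zero tests small. With these tools we choose a path together with a slowly growing chain of faces. The conjugates of that chain give the lower bound.

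\subsection{Quadratic equations for a path}\label{sec:path}

Consider a path from the root that is followed by at least one $t$. Its domain is the Zariski open set of $t$ on which all its divisions are defined, whatever the outcomes of its tests. The values on the path are rational functions, regular on the domain. They are linear combinations of $1,t_1,\dots,t_n$ and the results of the charged steps, so they span a space of dimension at most $n+s+1$.

Each value $F$ belongs to $k_0(\alpha,t)$ and is invariant under permutations of the pairs $(\alpha_i,t_i)$. If $F\ne0$, write $F=A/B$ with $A,B$ coprime in $k_0(\alpha)[t]$. By unique factorization, a permutation multiplies each of $A,B$ by a nonzero element of $k_0(\alpha)$. The denominator $B$ is nonzero wherever $F$ is regular. Hence $A$ and $B$ are units on any open set on which $F$ is a unit.

\begin{lemma}\label{lem:path}
Let $F_1,\dots,F_m$ be nonzero complex linear combinations of the values on a path.
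\begin{enumerate}
\item[(i)] The subset $U$ of the domain on which $t_1\cdots t_nF_1\cdots F_m\ne0$ is smooth and affine, and $\dim H^n(U,\C)\le9^{2n+2s+m}$.
\item[(ii)] Let $\Lambda$ be an affine subspace of dimension $m$. If a point $\xi$ of the domain is an isolated common zero of the $F_j$ on $\Lambda$, then $\dim_\C\cO_{\Lambda,\xi}/(F_1,\dots,F_m)\le2^s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Introduce a variable $y_j$ for each charged step. The step becomes an equation $y_j=a_jb_j$ or $y_jb_j=a_j$, where $a_j,b_j$ are affine forms in $t$ and the earlier variables. Each $F_j$ becomes an affine form. For (i), add an inverse variable for each divisor, each $t_i$, and each $F_j$. This identifies $U$ with the zero set of quadratic equations in $N\le2n+2s+m$ complex variables. By Milnor's theorem \cite{Mil}, the Betti numbers of a zero set of quadratic polynomials in $\R^{2N}$ sum to at most $2\cdot3^{2N-1}$.

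For (ii), the divisors are units at $\xi$, so the equations of the steps determine the $y_j$ in the local ring. The dimension in question is thus the multiplicity of an isolated solution of a square system with $m$ linear equations and at most $s$ quadratic equations. B\'ezout's inequality bounds this multiplicity by the product of the degrees \cite[Section~12.3]{Ful}.
\end{proof}

\subsection{Independent constant terms}

The two expansions in the introduction correspond to two valuations. We will also need expansions along chains of singular varieties, so we work with valuations throughout. All valuations are trivial on $\C$, and $v(0)=\infty$.

Let $E$ be a function field of transcendence degree $k$ over $\C$. A frame for a valuation $v$ of $E$ consists of $k$ nonzero elements $\varphi_1,\dots,\varphi_k$ whose values are linearly independent over $\Q$. Distinct monomials in a frame have distinct values. Thus the frame is a transcendence basis, and the value of a polynomial in it is the least value of its monomials. Order $\Q^k$ by $\gamma\mapsto\sum_j\gamma_jv(\varphi_j)$. The series $\sum_{\gamma\in\Q^k}c_\gamma\varphi^\gamma$ with complex coefficients and well-ordered support form an algebraically closed field \cite{Mac}. Any two extensions of a valuation to a normal extension field are conjugate \cite[Chapter~3]{EP}. Hence $E$ embeds over $\C(\varphi)$ in this field of series in such a way that $v$ is the value of the leading term. Clearing the denominators in a leading exponent shows that, for each nonzero $h\in E$,
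\begin{equation}\label{eq:normalize}
v(\mu h^M-1)>0
\end{equation}
for some integer $M\ge1$ and some Laurent monomial $\mu$ in the frame, with a complex coefficient.

We say that a function $e$ splits a family of valuations if for each member $v$ there is a constant $e(v)\in\C$ with $v(e-e(v))>0$, and these constants are not all equal.

\begin{lemma}\label{lem:split}
Let $U\subseteq\C^n$ be a nonempty affine Zariski open set. Let $\mathcal V$ be a finite family of valuations of $\C(t)$, each with a frame consisting of units on $U$. Suppose that every subfamily with at least two members is split by a regular function on $U$. Then $|\mathcal V|\le\dim H^n(U,\C)$.
\end{lemma}

\begin{proof}
Fix $v$, its frame $\varphi$, and its embedding in series. Write a regular $n$-form on $U$ as
\[
\omega=G\,\frac{d\varphi_1}{\varphi_1}\wedge\dots\wedge\frac{d\varphi_n}{\varphi_n},\qquad G\in\C(t),
\]
and let $\lambda_v(\omega)$ be the constant term of $G$. The form with $G=1$ is regular on $U$, so $\lambda_v\ne0$. The derivation $\varphi_j\,\partial/\partial\varphi_j$ extends uniquely from $\C(\varphi)$ to $\C(t)$. It therefore acts termwise on series, and its images have constant term zero. For an exact form, $G$ is a sum of such images. By Grothendieck's theorem \cite{Gro}, the regular $n$-forms on a smooth affine $n$-fold, modulo exact forms, constitute its $n$th complex cohomology. So each $\lambda_v$ is a functional on $H^n(U,\C)$. We show that these functionals are linearly independent.

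Otherwise take a relation $\sum_va_v\lambda_v=0$ with nonzero coefficients and as few terms as possible. It has at least two terms. Let $e$ split its valuations and let $c$ be one of the constants $e(v)$. Fix $\omega$. Neumann's lemma \cite{Neu} says that if $v(\varepsilon)>0$, then a given monomial occurs in only finitely many of the series $\varepsilon^jG$. Hence there is an $N$ with $\lambda_v((e-e(v))^j\omega)=0$ for all $j\ge N$ and all $v$ in the relation. Choose $P\in\C[X]$ congruent to $1$ modulo $(X-c)^N$ and to $0$ modulo $(X-c')^N$ for each of the other constants $c'$. Applying the relation to $P(e)\omega$ gives
\[
\sum_{v:\,e(v)=c}a_v\lambda_v(\omega)=0 .
\]
Since $\omega$ was arbitrary, this is a shorter relation, a contradiction.
\end{proof}

\subsection{From small faces to small codimension}

The tests that we answer with ``zero'' will vanish on the small faces of a variety $W$. They need not have high order on $W$ itself. However, a Taylor term of low degree involves few coordinates, so it can be recovered from restrictions to small coordinate subspaces. This gives another set, of controlled codimension, on which the tests do have high order.

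\begin{lemma}\label{lem:codim}
Let $u_1,\dots,u_r$ be values on a path and let $\xi$ lie in its domain. Let $W$ be a variety of codimension $c$ through $\xi$, and let $d,T$ be positive integers. Suppose that the $u_j$ vanish near $\xi$ on $W\cap\C^S$ whenever
\[
S\supseteq\supp\xi,\qquad |S\setminus\supp\xi|\le d\lceil n/T\rceil .
\]
Then their common zero set has a component through $\xi$ of codimension at most
\[
(T+1)^dc+\frac{s}{\log(d+1)} .
\]
\end{lemma}

\begin{proof}
Divide the indices outside $\supp\xi$ into $T$ blocks of size at most $\lceil n/T\rceil$. For a set $B$ of at most $d$ blocks, let $\pi_B$ set the coordinates in all other blocks to zero. This projection fixes $\xi$. Put $Y=\bigcap_B\pi_B^{-1}(W)$. Every component of $\pi_B^{-1}(W)$ has codimension at most $c$, and there are at most $(T+1)^d$ sets $B$. So $Y$ has codimension at most $h=(T+1)^dc$ at $\xi$. For each $u=u_j$, every function $u\circ\pi_B$ vanishes on $Y$ near $\xi$. The Taylor series at $\xi$ of
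\[
u_B=\sum_{B'\subseteq B}(-1)^{|B\setminus B'|}\,u\circ\pi_{B'}
\]
consists of the terms of $u$ that involve exactly the blocks in $B$. A term involving more than $d$ blocks has degree greater than $d$. Hence $u$ differs from $\sum_Bu_B$, which vanishes on $Y$, by a function of order at least $d+1$.

Let $m$ be the least codimension of a component of the common zero set through $\xi$. We may assume $m>h$. On a general affine subspace $\Lambda$ of dimension $m$ through $\xi$, this point is an isolated common zero. Write $\cO=\cO_{\Lambda,\xi}$, let $\fm$ be its maximal ideal, and let $J$ be the ideal of $Y\cap\Lambda$. Then $\cO/J$ has Krull dimension at least $m-h$. Take $m$ general linear combinations of the $u_j$. They generate an $\fm$-primary ideal $\fq$, and
\[
\fq\subseteq\fa:=J+\fm^{d+1}.
\]

Choose affine coordinates $y_1,\dots,y_{m-h},z_1,\dots,z_h$ on $\Lambda$, centered at $\xi$, such that the $y_i$ are algebraically independent in the associated graded ring of $\cO/J$. We claim that for every $\nu\ge1$ the monomials
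\[
y^\beta z^\gamma,\qquad |\beta|<(d+1)(\nu-|\gamma|),
\]
are linearly independent modulo $\fa^\nu$. Suppose a nonzero combination lies in $\fa^\nu$. Take an exponent $\gamma$ occurring in it with $|\gamma|$ maximal, and apply $\partial_z^\gamma$. The result is a nonzero polynomial in $y$ alone, of degree less than $D=(d+1)(\nu-|\gamma|)$. By the product rule it lies in $\fa^{\nu-|\gamma|}\subseteq J+\fm^D$. Its lowest homogeneous part is then zero in the graded ring, contrary to the choice of $y$.

As $\nu\to\infty$, the number of these monomials is asymptotic to $(d+1)^{m-h}\nu^m/m!$. Since $\fq$ is generated by a regular sequence,
\[
\dim_\C\cO/\fa^\nu\le\dim_\C\cO/\fq^\nu=\binom{\nu+m-1}{m}\dim_\C\cO/\fq .
\]
Comparing leading terms and using Lemma~\ref{lem:path}(ii) gives $(d+1)^{m-h}\le2^s$.
\end{proof}

\subsection{Choosing the path}

Let $n$ be large and put $K=\lfloor(\log^*n)/4\rfloor$ and $b=\lfloor n/(4K)\rfloor$. Our aim is $s=\Omega(n\log K)$, so we may assume $s\le Kn$. We descend the tree in $K$ phases. Set $R_K=8K$ and define the parameters backwards. For phase $i$, write $R=R_i$ and put
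\[
d=2^{R^2},\qquad T=4R^3d,\qquad L=\Bigl\lceil\frac n{4R}\Bigr\rceil,\qquad
\Delta=\frac n{2R^3},\qquad R_{i-1}=4R(T+1)^d .
\]
Since $R\ge8$, we have $R_{i-1}\le d^{2d+1}\le2^{d^2}\le2^{2^{2^R}}$. Thus $\log^*R_0\le3K+\log^*(8K)<\log^*n$, and so $R_0<n$. In every phase $T\le n$, and consequently
\begin{equation}\label{eq:parameters}
d\lceil n/T\rceil\le\Delta,\qquad n/R\le n/(8K)\le b .
\end{equation}

Phase $i$ uses a variety $W=W_{i-1}$ of codimension at most $n/R_{i-1}$, on which all tests answered ``zero'' in earlier phases vanish. Throughout the phase we keep a face $p$ of $W$ whose general point reaches the current node. Initially $W_0=\C^n$ and $p=\{0\}$. The phase ends as soon as $\ell(p)\ge ib$. If this already holds at its start, we take $W_i=W_{i-1}$ and do nothing else.

We also keep a threshold $\theta$, equal to $(i+2)b$ at the start of the phase. At a test of a value $w$, look at all faces $q$ of $W$ with
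\begin{equation}\label{eq:eligible}
q\supseteq p,\qquad\ell(q)\le\theta .
\end{equation}
All values computed so far are regular along $p$, and hence along these faces. If $w$ vanishes on all of them, answer ``zero''. Otherwise choose one of least level on which $w$ does not vanish, replace $p$ by it, and answer ``nonzero''. We call this a move if $p$ changes. A move increases the level, since $p$ is a component of $W\cap\C^{\supp p}$.

Call a test answered ``zero'' new if it is not a linear combination of the earlier such tests on the path. There are at most $n+s+1\le3Kn$ new tests. Within a phase, collect them in consecutive groups of $L$, and lower $\theta$ by $\Delta$ after each complete group. There are at most $12KR\le2R^2$ complete groups. The total decrease is at most $n/R\le b$, so $\theta\ge(i+1)b$ throughout. In particular, $p$ itself satisfies \eqref{eq:eligible} at each test.

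The collection \eqref{eq:eligible} only shrinks during a phase. Every test answered ``zero'' vanishes on all its members. No divisor and no test answered ``nonzero'' vanishes on any member, because each contains $p$. Hence the general point of every member reaches the current node. This justifies the replacement of $p$.

It also shows that we cannot be at a leaf while $\ell(p)<ib$. Choose $S\supseteq\supp p$ of size $(i+1)b$ and a component $q$ of $W\cap\C^S$ containing $p$. This face satisfies \eqref{eq:eligible}, and
\[
\ell(q)\ge\dim q\ge(i+1)b-\codim W\ge ib>\ell(p).
\]
Both $p$ and $q$ contain $0$, so their general points lie in the neighborhood in Theorem~\ref{thm:main}. They have supports of different sizes and cannot reach the same leaf. Since the tree is finite, the phase ends with a move.

It remains to choose $W_i$. The final face $p$ has level at most the final threshold. So the tests in the complete groups vanish on every face of $W$ that contains $p$ and has level at most $\ell(p)+\Delta$. Let $Z$ be the common zero set on $W$ of the new tests of this phase, taken within the domain of the path. Choose a general point $\xi\in p$. It lies in the domain, its support is $\supp p$, and every face of $W$ or component of $\overline Z$ through $\xi$ contains $p$. By \eqref{eq:parameters}, Lemma~\ref{lem:codim} applies at $\xi$ to the tests in the complete groups. Intersect the resulting component with $W$ and with the fewer than $L$ remaining new tests. We obtain a component $W_i$ of $\overline Z$ through $\xi$ with
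\[
\codim W_i\le\bigl((T+1)^d+1\bigr)\frac n{R_{i-1}}+\frac{Kn}{R^2}+(L-1)
\le\frac n{2R}+\frac n{8R}+\frac n{4R}\le\frac n{R_i}.
\]
All tests answered ``zero'' so far vanish on $W_i$. Since $p\subseteq W_i\subseteq W$, the variety $p$ is a face of $W_i$. The next phase can begin.

\subsection{Counting the conjugate chains}

After $K$ phases the successive faces and varieties form a chain
\begin{equation}\label{eq:chain}
\{0\}=p_0\subsetneq p_1\subsetneq\dots\subsetneq p_r\subseteq W_K\subseteq\dots\subseteq W_0=\C^n .
\end{equation}
Let $A_k$ be the numerator of the test that caused the move to $p_k$. The chain has three properties.
\begin{enumerate}
\item[(a)] Each $p_{k-1}$ is a face of $p_k$, and $p_r$ is a face of $W_K$. Each $W_i$ is a component of the closure of the zero set of some new tests on $W_{i-1}$. All tests on the path are regular along $p_r$.
\item[(b)] The polynomial $A_k$ does not vanish on $p_k$. It vanishes on every variety $V$ with $p_{k-1}\subseteq V\subseteq p_k$ and $\ell(V)<\ell(p_k)$.
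\item[(c)] We have $n/8\le\ell(p_r)\le n/2$ and $\ell(p_k)-\ell(p_{k-1})\le3n/(4K)$.
\end{enumerate}
For (a), at the time of the move both $p_{k-1}$ and $p_k$ were faces of the same $W$. For (b), such a $V$ lies in a face of that $W$ with the same support, and we chose a face of least level. For (c), a move in phase $i$ starts at level at least $(i-1)b$ and ends at level at most $(i+2)b$.

Every permutation $\sigma$ of the $\alpha_i$ extends to a field automorphism $\tau$ of $\C$ fixing $k_0$. Let it act on $\C^n$ by $(\tau t)_{\sigma(i)}=\tau(t_i)$. This is a homeomorphism for the Zariski topology, and it permutes supports by $\sigma$. Invariance gives $F(\tau t)=\tau(F(t))$ for every value $F$ on the path. Hence the image of \eqref{eq:chain} again satisfies (a)--(c), with the same tests and the same $A_k$. Keep one such conjugate chain for each sequence of supports of $p_1,\dots,p_r$ that arises. By (c) and the inequality $\binom ma\ge(m/a)^a$, the number of chains kept is
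\begin{equation}\label{eq:count}
\prod_{k=1}^r\binom{n-\ell(p_{k-1})}{\ell(p_k)-\ell(p_{k-1})}\ge\Bigl(\frac{2K}3\Bigr)^{n/8}.
\end{equation}
Let $U$ be the set in Lemma~\ref{lem:path}(i) for the new tests and the tests that caused moves. There are at most $2n+s$ of these, so $\dim H^n(U,\C)\le9^{4n+3s}$. We will attach a valuation to each chain and apply Lemma~\ref{lem:split}.

Suppose $V'\subset V$ are varieties and $v'$ is a valuation of $\C(V')$. The functions $F\in\C(V)$ that are regular along $V'$ and satisfy $v'(F|_{V'})\ge0$ form a local ring. By Chevalley's theorem \cite[Chapter~3]{EP}, a valuation ring of $\C(V)$ dominates it. Call the corresponding valuation $v$ a lift of $v'$. For $F$ regular along $V'$ it satisfies
\begin{equation}\label{eq:lift}
v'(F|_{V'})>0\quad\Longrightarrow\quad v(F)>0 .
\end{equation}
This implication persists through successive lifts. Suppose also that $V'$ has codimension one in $V$. Take functions regular along $V'$ that restrict to a frame for $v'$, and add a function that is regular along $V'$ and vanishes on $V'$ but not on $V$. For every nontrivial Laurent monomial in these functions, \eqref{eq:lift} applies to the monomial or to its inverse. So they form a frame for $v$.

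By (a) we can refine each chain until consecutive dimensions differ by one. Indeed, whenever an intermediate variety is larger than the next member below it, one of the coordinates or new tests defining that member does not vanish on it. We cut by this function and keep a component containing the member. Now start with the trivial valuation at $p_0$ and lift along the refined chain. We obtain a valuation of $\C(t)$ with a frame of coordinates and new tests, all of which are units on $U$. On the way we obtain a valuation of $\C(p_k)$ with a frame of coordinates from $\supp p_k$. We make the choices once for each initial segment $p_0,\dots,p_k$. Thus chains sharing this segment have the same valuation on $\C(p_k)$.

Consider any subfamily of at least two chains. Let $k$ be the first index at which their faces do not all agree. Write $p$ for their common face of index $k-1$, and $\mathcal Q$ for the set of their faces of index $k$. The members of $\mathcal Q$ have equal dimensions and equal levels. Within this subfamily, $p$ carries a single valuation $v_p$ and each $q\in\mathcal Q$ carries a single valuation $v_q$.

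First suppose that all members of $\mathcal Q$ have the same support. Fix $q\in\mathcal Q$ and a polynomial $h$ that vanishes on all other members but not on $q$. Apply \eqref{eq:normalize} to $v_q$ and $h$, and put $e=\mu h^M$. This function is regular on $U$ and along every member of $\mathcal Q$. By \eqref{eq:lift}, we have $e(v)=1$ for the chains through $q$ and $e(v)=0$ for the others.

Otherwise let $\mathcal Q_1$ consist of the members with one given support, and let $\mathcal Q_2$ consist of the rest. Let $J_1,J_2\subset\C[t]$ be the ideals of their unions. A variety that contains $p$ and lies in both unions lies in two members with different supports. Its level is smaller than theirs, so $A_k$ vanishes on it by (b). Hence $A_k$ belongs to the radical of $J_1+J_2$ in the local ring of $\C^n$ along $p$. This means that
\[
hA_k^N=\rho_1+\rho_2,\qquad \rho_1\in J_1,\quad\rho_2\in J_2,
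\]
for some $N$ and some polynomial $h$ that does not vanish on $p$. The function $\rho_2/A_k^N$ is regular on $U$ and along every member of $\mathcal Q$. It equals $h$ on the members of $\mathcal Q_1$ and vanishes on those of $\mathcal Q_2$. Apply \eqref{eq:normalize} to $v_p$ and $h$, and put $e=\mu(\rho_2/A_k^N)^M$. For $q\in\mathcal Q_1$, the restriction $e|_q=\mu h^M$ is regular along $p$, so \eqref{eq:lift} gives $v_q(e|_q-1)>0$. A second use of \eqref{eq:lift} gives $e(v)=1$ for the chains through $\mathcal Q_1$ and $e(v)=0$ for the others.

In both cases $e$ splits the subfamily. Lemma~\ref{lem:split} and \eqref{eq:count} now give
\[
(2K/3)^{n/8}\le9^{4n+3s}.
\]
Therefore $s=\Omega(n\log K)=\Omega(n\log\log^*n)$, which proves Theorem~\ref{thm:main}. \qed

\section{Common roots, distinct roots, and Hankel rank}

Each of the three problems counts the support of $t$ in a family built from \eqref{eq:family}.

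\begin{proof}[Proof of Corollary~\ref{cor:gcd}]
First work over $\C$, with distinct $\alpha_i$. We have $f(\alpha_i)=t_ig'(\alpha_i)$, so
\[
\deg\gcd(g,g+f)=n-|\supp t| .
\]
Theorem~\ref{thm:main} gives (i). A tree that outputs the coefficients of the divisor can find its degree by free tests. For (ii), the polynomial $g+f$ is squarefree on a Zariski neighborhood of $t=0$. There $g(g+f)$ has exactly $n+|\supp t|$ distinct roots. For (iii), let $V=(\alpha_i^j)$ be the invertible Vandermonde matrix, with rows $1\le i\le n$ and columns $0\le j<n$. Then
\begin{equation}\label{eq:hankel}
(h_{j+k})_{0\le j,k<n}=V^{\mathsf T}\operatorname{diag}(t_1,\dots,t_n)\,V
\end{equation}
has rank $|\supp t|$.

Over another algebraically closed field of characteristic zero, the constants of a tree generate a subfield that embeds in $\C$. The correctness and the cost of the tree are first-order statements about these constants. By quantifier elimination they remain true over $\C$.
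\end{proof}

\section{Randomized trees and real root problems}

\paragraph{Testing positivity.} Over the reals we ask for the signs of the coordinates of $t$. Lemma~\ref{lem:split} then applies directly to monomial valuations.

\begin{lemma}\label{lem:orthant}
Consider a real decision problem and a symmetric family $I(\alpha,t)$. Suppose that for each $\alpha$ in a nonempty open subset of $\R^n$, and all sufficiently small $t$ with nonzero coordinates, the answer is yes exactly when every $t_i$ is positive. Then the cost $s$ of any randomized tree for the problem satisfies $\lceil n/3\rceil!\le9^{3n+2s}$.
\end{lemma}

\begin{proof}
Choose $\alpha$ in the open set, algebraically independent over the constants of all the trees. For a nonzero polynomial $A$ in $t$, let $E(A)$ be its lexicographically least exponent vector. Then $E(AB)=E(A)+E(B)$. Let $A$ be a product of numerators and denominators of nonzero values on a path. By Section~\ref{sec:path}, its set of exponent vectors is invariant under permutations. Hence $E(A)_1\le\dots\le E(A)_n$.

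Consider the points $t_j=\pm\delta^{M^{n-j}}$. Take $M$ large and then $\delta>0$ small. At these points each of the finitely many nonzero numerators and denominators has the sign of its lexicographically least term. Let $t^+$ have all signs positive, and let $t^{(i)}$ have negative signs exactly in positions $i$ and $i+1$. For each $i<n$, a random tree is correct on both $t^+$ and $t^{(i)}$ with probability at least $1/3$. So one of the trees separates $t^+$ from $t^{(i)}$ for at least $(n-1)/3$ indices $i$.

For such an index let $F_i=A_i/B_i$ be the test at which $t^{(i)}$ leaves the path of $t^+$. The polynomial $A_iB_i$ has different signs at the two points. Thus entries $i$ and $i+1$ of $E(A_iB_i)$ have different parities, and in particular are unequal. Put $\Pi=\prod_iA_iB_i$. The vector $E(\Pi)$ is a sum of nondecreasing vectors, so it increases strictly at each of these indices. It has at least $\lceil n/3\rceil$ distinct entries, and hence at least $\lceil n/3\rceil!$ distinct rearrangements.

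By symmetry, each rearrangement $E'$ is the least exponent of $\Pi$ for the lexicographic order given by some ordering of the variables. Let $v_{E'}$ assign to each polynomial its least exponent in that order. This is a valuation with frame $t_1,\dots,t_n$, and
\[
v_{E'}\Bigl(\frac{t_j\,\partial_j\Pi}{\Pi}-E'_j\Bigr)>0\qquad(1\le j\le n).
\]
Take the complex set $U$ of Lemma~\ref{lem:path}(i) for the path of $t^+$ and the tests $F_i$. Then $\Pi$ is a unit on $U$. The regular functions $t_j\partial_j\Pi/\Pi$ split every subfamily with at least two members, and Lemma~\ref{lem:split} gives the inequality.
\end{proof}

\paragraph{The four problems.} It remains to supply the families and the matching algorithms.

\begin{proof}[Proof of Theorem~\ref{thm:real}]
We verify the hypothesis of Lemma~\ref{lem:orthant}, with distinct real $\alpha_i$. For (i), use $g^2+\sum_it_ig_i^2$. If all $t_i$ are positive, this polynomial is positive on $\R$. If $t_i<0$, it is negative at $\alpha_i$ and therefore has a real root.

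For (ii), use $g^2-\sum_it_ig_i^2$. For small $t$ it has two roots near each $\alpha_i$, and they satisfy
\[
(x-\alpha_i)^2\Bigl(1-\sum_{j\ne i}\frac{t_j}{(x-\alpha_j)^2}\Bigr)=t_i .
\]
The second factor is positive for real $x$ near $\alpha_i$. There is a real solution on each side of $\alpha_i$ if $t_i>0$, and there is none nearby if $t_i<0$.

For (iii), take all $\alpha_i$ negative and use $g(z^2)+zf(z^2)$. At $t=0$ its roots are simple and purely imaginary. Let $\zeta^2=\alpha_i$. The root $z$ near $\zeta$ satisfies
\[
(z-\zeta)(z+\zeta)\Bigl(1+\sum_{j\ne i}\frac{t_jz}{z^2-\alpha_j}\Bigr)=-t_iz .
\]
Thus $z-\zeta=-t_i(1/2+o(1))$ as $t\to0$, and the real part of $z$ has the sign of $-t_i$. For (iv), use \eqref{eq:hankel}. In all four cases Lemma~\ref{lem:orthant} gives $s=\Omega(n\log n)$.

The upper bounds are classical. The Knuth--Sch\"onhage algorithm computes all Euclidean quotients of two polynomials of degree $O(n)$ at cost $O(n\log n)$ \cite{Str}. The degrees and leading coefficients of all remainders follow with $O(n)$ further steps. By Sturm's theorem these data determine the Cauchy index of the ratio of the two polynomials \cite[Chapter~XV]{Gan}. The index of $P'/P$ is the number of distinct real roots of $P$. This decides (i), and comparison with $\deg P-\deg\gcd(P,P')$ decides (ii). The Routh--Hurwitz theorem reads (iii) from the Cauchy index of the ratio of the imaginary and real parts of the polynomial on the imaginary axis. Finally, a Hankel matrix with entries $h_0,\dots,h_{2n-2}$ is positive definite exactly when the expansion $\sum_kh_kx^{-k-1}=1/(q_1+1/(q_2+\cdots))$ begins with $n$ linear quotients whose leading coefficients have signs $+,-,+,\dots$. This decides (iv).
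\end{proof}

\section{Prior work and scope}

The closest earlier result is Strassen's lower bound for the full Euclidean representation \cite{Str}. Chapters~3 and~10 of \cite{BCS} give an account of the algorithm and of this bound. We know of no earlier superlinear lower bound for the greatest common divisor alone. Lickteig \cite{Lic} combined the degree method with paths selected by points of the real spectrum, and Lickteig and Roy \cite{LR} studied the complexity of the Euclidean quotients and of the signs of the remainders. To our knowledge their bounds do not cover the existence of a real root, nor randomized trees.

Several parts of the proofs have known antecedents. Describing a path by quadratic equations and applying Milnor's bound is due to Ben-Or \cite{Ben}. Yao \cite{Yao} used higher Betti numbers of the set being decided, whereas we use a set built from the tests of the given tree. The analysis of sign patterns at a corner goes back to Rabin \cite{Rab}. Leading terms at infinitesimal corners were used against randomized trees by Grigoriev, Karpinski, Meyer auf der Heide, and Smolensky \cite{GKMS}, and by Grigoriev \cite{Gri}. Mkrtchian and Yuzhakov \cite{MY} proved that the tori attached to the vertices of a Newton polytope are homologically independent; see also \cite{LP}. That is essentially the case of Lemma~\ref{lem:split} needed for Lemma~\ref{lem:orthant}. The functionals for general chains are versions of Parshin's iterated residues \cite{Par}. The length estimate in Lemma~\ref{lem:codim} is an elementary relative of the inequality between multiplicity and log canonical threshold of de Fernex, Ein, and Musta\c{t}\u{a} \cite{FEM}.

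Corollary~\ref{cor:gcd} rules out linear cost, but it does not show that the Knuth--Sch\"onhage algorithm is optimal for the greatest common divisor. The gap between $n\log\log^*n$ and $n\log n$ remains open. In our proof the loss comes from the factor $(T+1)^d$ in Lemma~\ref{lem:codim}, which is incurred in every phase.

The hypotheses of the main theorem also matter. The hard inputs lie on subvarieties that depend on the tree, so the argument needs a deterministic tree and complex inputs. It needs many possible answers, and so gives no bound for deciding coprimality alone. Characteristic zero is used in both Lemma~\ref{lem:split} and Lemma~\ref{lem:codim}, and we make no claim in positive characteristic or about bit complexity.

\end{document}
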